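\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Gr{{\rm Gr}}
\def\af{{\rm af}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Sym{{\rm Sym}}

\begin{document}
\title[Dilations and affine Schubert positivity]{Dilations, affine Schubert
classes, and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lam's theorem that an inclusion of simple algebraic
groups sends affine Schubert classes to nonnegative sums of affine Schubert
classes. The proof dilates a Schubert cell about a point which the given cycle
misses. We also shorten the passage from this theorem to the branching and
Schur positivity of ungraded $k$-Schur functions, in types $A$ and $C$.
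\end{abstract}

\maketitle

\section{Subvarieties can be pushed out of Schubert cells}\label{sec:main}

Fix a simple, simply-connected algebraic group $G$ over $\C$, with Weyl group
$W$ and affine Weyl group $W_\af$. The integral homology of the affine
Grassmannian $\Gr_G=G(\C((z)))/G(\C[[z]])$ is free on the Schubert classes
$\xi_w$, indexed by the minimal coset representatives $w$ for $W_\af/W$. Lam
\cite[Theorem 1]{Lam11} showed that the map on homology induced by an inclusion
$G\to G'$ is nonnegative in these bases. He deduced this from a theorem of Kumar
and Nori \cite{KN} on actions of unipotent groups. We prove it directly from the
two textbook facts (B) and (F) below.

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let
$I\subset G(\C[[z]])$ be the Iwahori subgroup, and let $o\in\Gr_G$ be the base
point. The point $e_w=wo$ has the form $z^\mu o$ for a cocharacter $\mu$ of $T$.
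The Schubert cell is $C_w=Ie_w$, its closure is the Schubert variety $X_w$, and
$\xi_w=[X_w]$. A positive real affine root is a sum $\beta=\alpha+m\delta$,
where $\alpha$ is a root of $G$ and either $m\geq1$, or $m=0$ and $\alpha>0$.
Its root subgroup is $x_\beta(a)=\exp(az^mE_\alpha)$, where $E_\alpha$ is a root
vector.

\smallskip
\begin{itemize}
\item[(B)] \emph{The Bruhat decomposition} \cite[Chapters VI, VII, XIII]{Kum}.
Each $X_w$ is an irreducible projective variety, on which $I$ and the loop
rotations $z\mapsto tz$ act algebraically. Every morphism from a variety to
$\Gr_G$ factors through some $X_w$. The boundary $X_w\setminus C_w$ is a finite
union of varieties $X_u$ with $\ell(u)<\ell(w)$. There are positive real affine
roots $\beta_1,\ldots,\beta_\ell$, where $\ell=\ell(w)$, such that
\[
\C^\ell\to C_w,\qquad (a_1,\ldots,a_\ell)\mapsto
x_{\beta_1}(a_1)\cdots x_{\beta_\ell}(a_\ell)\,e_w
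\]
is an isomorphism.

\smallskip
\item[(F)] \emph{The fibers of a family are homologous}
\cite[Sections 1.6 and 19.1]{Ful}. Let $X$ be any projective variety, and let
$Y\subset\C\times X$ be an irreducible closed subvariety dominating $\C$. Each
fiber $Y_t$, with its components counted with multiplicity, is an effective
cycle, and its class in $H_*(X)$ is independent of $t$.
\end{itemize}
\smallskip

We first note that a Schubert cell can be dilated about any one of its points.

\begin{lem}\label{lem:dil}
For each $q\in C_w$ there is an action $(t,x)\mapsto t*x$ of $\C^*$ on $X_w$
whose restriction to $C_w$ extends to a morphism $\C\times C_w\to C_w$ with
$0*x=q$ for all $x\in C_w$.
\end{lem}

\begin{proof}
Let $\lambda$ be the sum of the positive coroots of $G$, and take an integer $N$
larger than $\langle\lambda,\alpha\rangle$ for every root $\alpha$. The action
$t*g(z)o=\lambda(t)\,g(t^Nz)\,o$ fixes $e_w$. In the coordinates of (B), it
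multiplies the coordinate belonging to $\alpha+m\delta$ by
$t^{\langle\lambda,\alpha\rangle+mN}$. These exponents are positive, which
settles the case $q=e_w$. For $q=be_w$ with $b\in I$, conjugate the action
by $b$.
\end{proof}

\begin{prop}\label{prop:eff}
The class of an irreducible closed subvariety $Z\subset X_w$ is a nonnegative
integer combination of Schubert classes.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$. If $Z=X_w$, as must happen when $\ell(w)=0$, then
$[Z]=\xi_w$. Otherwise $Z$ misses some point $q$ of the dense cell $C_w$. Take
the action of Lemma \ref{lem:dil} for this $q$, and let $Y$ be the closure in
$\C\times X_w$ of
\[
Y^\circ=\{(t,x)\in\C^*\times X_w\mid t*x\in Z\}\simeq\C^*\times Z.
\]
Then $Y$ is irreducible and agrees with $Y^\circ$ over $\C^*$, so (F) gives
$[Z]=[Y_1]=[Y_0]$. The set
\[
\{(t,x)\in\C\times C_w\mid t*x\notin Z\}
\]
is open in $\C\times X_w$ and disjoint from $Y^\circ$, hence from $Y$. It
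contains $\{0\}\times C_w$, because $q\notin Z$. Thus the effective cycle $Y_0$
lies in $X_w\setminus C_w$. Each of its components therefore lies in some $X_u$
with $\ell(u)<\ell(w)$, and the inductive hypothesis applies to it.
\end{proof}

Now let $\iota:G\to G'$ be a homomorphism to a second simple, simply-connected
group. It induces a morphism $\iota_\Gr:\Gr_G\to\Gr_{G'}$, and we write
$\iota_*$ for the map on homology. The image $Z=\iota_\Gr(X_v)$ of a Schubert
variety is an irreducible closed subvariety of some Schubert variety of
$\Gr_{G'}$. We have $\iota_*\xi_v=d\,[Z]$, where $d$ is the degree of
$X_v\to Z$, taken to be $0$ if the dimension drops \cite[Section 19.1]{Ful}.
Proposition \ref{prop:eff}, applied to $G'$, completes the proof of Lam's
theorem.

\begin{thm}\label{thm:pos}
For every homomorphism $\iota:G\to G'$, in particular for every inclusion, and
for every $v\in W_\af/W$,
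\[
\iota_*\xi_v=\sum_{w\in W'_\af/W'}a_{vw}\,\xi_w
\qquad\text{with all } a_{vw}\in\Z_{\geq0}.
\]
\end{thm}

Proposition \ref{prop:eff} is known, as a case of the results of Hirschowitz
\cite{Hir} and of Kumar and Nori \cite{KN}. What we contribute is the proof,
which we have not found in the literature, although its ingredients are old.
Missing a point of a cell and then pushing radially to the boundary is the idea
of the cellular approximation theorem in topology. When $X_w$ is a projective
space, our inductive step is the classical degeneration of a subvariety to its
projection from a point \cite[Example III.9.8.3]{Har}. The case $q=e_w$ of Lemma
\ref{lem:dil} is the usual description of a Schubert cell as an attracting cell
in the sense of Bia{\l}ynicki-Birula \cite{BB}. Anderson \cite[Section 3]{And}
has used a related $\C^*$-degeneration to find the effective divisors on
Bott--Samelson varieties. We compare our proof with the earlier ones in Section
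\ref{sec:versus}.

The main application in \cite{Lam11} concerns the $k$-Schur functions, which
originate in work of Lapointe, Lascoux, and Morse \cite{LLM} on Macdonald
polynomials. In their ungraded form they expand positively in $(k+1)$-Schur
functions, and hence in Schur functions. Lam, Lapointe, Morse, and Shimozono
\cite{LLMS} later found a combinatorial rule for this expansion, and Blasiak,
Morse, Pun, and Summers \cite{BMPS} found one that covers the graded case. These
much longer arguments give formulas for the coefficients, which ours does not.

To apply Theorem \ref{thm:pos} to symmetric functions one must identify the map
$\iota_*$. In \cite{Lam11} this is done using fibrations of loop spaces and, for
the symplectic group, a cohomology calculation of Mimura and Toda. In Section
\ref{sec:sym} we avoid both by looking at the special Schubert classes.

\section{Special classes and symmetric functions}\label{sec:sym}

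Let $K\subset G$ be a maximal compact subgroup. The group $\Omega K$ of based
polynomial loops maps homeomorphically to $\Gr_G$ by $g\mapsto go$
\cite[Chapter 8]{PS}, and this makes $H_*(\Gr_G)$ a Hopf algebra. When
$\iota(K)\subset K'$, as holds for the standard choices in the examples below,
$\iota_\Gr$ is a group homomorphism $\Omega K\to\Omega K'$. So $\iota_*$ is a
map of graded Hopf algebras, as noted in \cite{Lam11}. Conjugating $\iota$ by an
element of $G'$ only translates $\iota_\Gr$ by that element. Since $G'$ is
connected, this does not change $\iota_*$.

Let $\alpha_0,\alpha_1,\ldots$ be the affine simple roots, and let
$G_j\subset G(\C((z)))$ be generated by the root subgroups for $\pm\alpha_j$.
The corresponding minimal parabolic subgroup is $G_jI$. Hence
$X_{s_ju}=G_jIX_u=G_jX_u$ whenever $s_ju>u$ in $W_\af/W$, and a reduced word
$w=s_{j_1}\cdots s_{j_\ell}$ gives
\begin{equation}\label{eq:BS}
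X_w=G_{j_1}\cdots G_{j_\ell}\,o.
\end{equation}
If $\iota$ is an inclusion, then $G(\C((z)))\cap G'(\C[[z]])=G(\C[[z]])$. Thus
$\iota_\Gr$ is injective, and maps each Schubert variety onto its image with
degree one.

We write $\Sym$ for the Hopf algebra of symmetric functions over $\Z$, and
follow \cite{Mac} in using $h_i$, $p_i$, $s_\nu$, and $P_i$ for the complete
symmetric functions, power sums, Schur functions, and one-row Schur
$P$-functions. Like \cite{Lam11}, we start from the published descriptions of
$H_*(\Gr_G)$ for a single group $G$.

\subsection{Branching from $SL(n,\C)$ to $SL(n+1,\C)$}\label{sec:A}
By \cite[Theorem 7.1]{Lam08} there is a Hopf isomorphism
\[
H_*(\Gr_{SL(n,\C)})\simeq\Z[h_1,\ldots,h_{n-1}]
\]
which sends the Schubert basis to the ungraded $k$-Schur functions $s^{(k)}_\nu$
of \cite{LM}, where $k=n-1$. It sends $\xi_{s_{i-1}\cdots s_1s_0}$ to $h_i$ for
$1\leq i\leq n-1$.

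Embed $SL(n,\C)$ in $SL(n+1,\C)$ using the coordinates $1,\ldots,n-1,n+1$. This
is conjugate to the usual embedding. In either group, $G_j$ for $j\geq1$ is the
copy of $SL(2,\C)$ in the coordinates $j,j+1$, while $G_0$ consists of the
matrices
\[
\begin{pmatrix}a&bz^{-1}\\ cz&d\end{pmatrix},\qquad ad-bc=1,
\]
in the first and last coordinates. So $\iota(G_j)=G'_j$ for $0\leq j\leq n-2$.
By \eqref{eq:BS}, for $i\leq n-1$ the variety $X_{s_{i-1}\cdots s_1s_0}$ is
mapped onto the Schubert variety of the same name. Therefore $\iota_*h_i=h_i$,
and the ring homomorphism $\iota_*$ is the inclusion
$\Z[h_1,\ldots,h_{n-1}]\subset\Z[h_1,\ldots,h_n]$. Recall also that
$s^{(k)}_\nu=s_\nu$ once $k\geq|\nu|$ \cite{LM}. Theorem \ref{thm:pos} now gives

\begin{cor}\label{cor:A}
Each $s^{(k)}_\nu$ is a nonnegative integer combination of $(k+1)$-Schur
functions, and so, by iteration, of Schur functions.
\end{cor}

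\subsection{Branching from $Sp(2n,\C)$ to $SL(2n,\C)$}\label{sec:CA}
Lam, Schilling, and Shimozono \cite[Theorem 1.3]{LSS} give a Hopf isomorphism
\[
H_*(\Gr_{Sp(2n,\C)})\simeq\Z[P_1,P_2,\ldots,P_{2n}]
\]
under which $P_1,\ldots,P_{2n}$ are Schubert classes, with $P_1=\xi_{s_0}$. The
symmetric function corresponding to $\xi_w$ is written $P^{(n)}_w$. We use the
following standard identities (see \cite[I.3, III.8]{Mac} and
\cite[Section 2]{LSS}):
\begin{gather}
\Delta P_i=P_i\otimes1+1\otimes P_i+2\sum_{0<j<i}P_j\otimes P_{i-j},
\label{eq:cop}\\
P_{i+1}=\sum_{j=1}^{i}(-1)^{j-1}P_jP_{i+1-j}\qquad(i\text{ odd}),
\label{eq:rel}\\
P_i=\sum_{j=0}^{i-1}s_{(i-j,1^j)},\qquad
p_i=\sum_{j=0}^{i-1}(-1)^js_{(i-j,1^j)}.\label{eq:hook}
\end{gather}

Let $\kappa:\Z[P_1,\ldots,P_{2n}]\to\Z[h_1,\ldots,h_{2n-1}]$ be induced by
$Sp(2n,\C)\subset SL(2n,\C)$. We claim that $\kappa(P_i)=P_i$ for all
$i\leq2n$. If the symplectic form is taken to be antidiagonal, the two groups
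have the same subgroup $G_0$. Hence $\kappa(P_1)=h_1=P_1$, and $\kappa$ also
fixes $P_2=P_1^2$.

Suppose that $i$ is odd, that $3\leq i\leq2n-1$, and that $\kappa$ fixes $P_j$
for all $j<i$. By \eqref{eq:cop}, the difference $\kappa(P_i)-P_i$ is a
primitive element of $\Sym$ of degree $i$, so it equals $c\,p_i$ for an integer
$c$. Then \eqref{eq:rel} gives
\[
\kappa(P_{i+1})=P_{i+1}+2c\,h_1p_i.
\]
The left side is Schur positive, by Theorem \ref{thm:pos} and Corollary
\ref{cor:A}. On the right side, \eqref{eq:hook} and the Pieri rule show that
$s_{(i+1)}$ has coefficient $1+2c$ and $s_{(i-1,2)}$ has coefficient $-2c$.
Hence $c=0$, and $\kappa$ fixes $P_i$ and $P_{i+1}$. This proves the claim, so
$\kappa$ is the inclusion of one subring of $\Sym$ in another. Theorem
\ref{thm:pos} now gives

\begin{cor}
Each $P^{(n)}_w$ is a nonnegative integer combination of $(2n-1)$-Schur
functions, and hence of Schur functions.
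\end{cor}

\subsection{Branching from $Sp(2n,\C)$ to $Sp(2n+2,\C)$}
Let $\psi$ be the map on homology induced by $Sp(2n,\C)\subset Sp(2n+2,\C)$. One
can embed $Sp(2n,\C)$ in $SL(2n+2,\C)$ through $Sp(2n+2,\C)$ or through
$SL(2n,\C)$. Both embeddings are the standard representation plus two trivial
ones, so they are conjugate and agree on homology. By Sections \ref{sec:A} and
\ref{sec:CA}, the first sends a symmetric function $f$ to $\psi(f)$, and the
second sends it to $f$. Thus $\psi(f)=f$, and Theorem \ref{thm:pos} gives

\begin{cor}
Each $P^{(n)}_w$ is a nonnegative integer combination of the functions
$P^{(n+1)}_v$.
\end{cor}

\section{Dilations versus invariant cycles}\label{sec:versus}

The two earlier proofs of Proposition \ref{prop:eff} pass through a more general
theorem. One first replaces $I$, or its pro-unipotent radical, by a
finite-dimensional quotient acting on $X_w$. One then shows that every effective
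cycle is rationally equivalent to an effective cycle invariant under this
solvable group. The components of an invariant cycle are Schubert varieties.

The usual proof of Hirschowitz's theorem finds the invariant cycle by applying
Borel's fixed point theorem to a Chow variety; see \cite{Hir,FMSS} and
\cite[Section 2]{And}. This is quick to state, but it rests on the construction
of a projective parameter space for cycles, with an algebraic action of the
group.

Kumar and Nori argue instead by induction on a unipotent group $U$; Graham
\cite[Section 3]{Gra} gives an account of their method and an equivariant
extension. One chooses a normal subgroup $U'$ with $U/U'\simeq\C$, and spreads a
$U'$-invariant subvariety $Z$ into the family $U\times^{U'}Z$ over $U/U'$. One
then embeds this family equivariantly in $\PP^1\times X_w$, and checks that the
limit at infinity is $U$-invariant.

Both proofs also need the Bruhat decomposition and the fact (F). The proof in
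Section \ref{sec:main} adds to these only the weight computation of Lemma
\ref{lem:dil}. It uses no parameter space for cycles, no fixed point theorem, no
normal series, and no transversality theorem. The saving comes from asking less
of the limit cycle. We never need it to be invariant under anything. We need
only that it avoids one open cell, and for this it is enough that $Z$ avoids one
point.

\begin{remark}
It matters that the center of the dilation can be chosen freely. Let $S$ be the
blowup of $\PP^2$ at a point, with exceptional curve $E$. Let $F$ be the strict
transform of a line through the point, and $H$ that of a line missing it. Then
$S$ is a toric surface, paved by $S\setminus(F\cup H)\simeq\C^2$, two affine
lines, and a point. Each cell is contracted by a one-parameter subgroup of the
torus, and yet $[E]=[H]-[F]$. Here the center of the open cell lies on $E$.
\end{remark}

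\begin{remark}
Simplicity of the group played no part in Lemma \ref{lem:dil} or Proposition
\ref{prop:eff}. The same proofs apply to the Schubert varieties in any
Kac--Moody flag variety, using a cocharacter which is positive on the simple
roots, and to products of such Schubert varieties. Taking $Z$ to be the diagonal
in $X_w\times X_w$, one recovers the positivity of the cup product proved in
\cite{KN}.
\end{remark}

\end{document}
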